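\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Def}{Definition}[section]
\newenvironment{definition}{\begin{Def} \rm}{\end{Def}}
\newtheorem{lemma}[Def]{Lemma}
\newtheorem{proposition}[Def]{Proposition}
\newtheorem{theorem}[Def]{Theorem}
\newtheorem{corollary}[Def]{Corollary}

\newcommand{\Nr}[1]{\item[{\rm (#1)}]}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\implc}[1]{\xrightarrow{#1}}
\newcommand{\cl}[1]{\langle #1 \rangle}
\newcommand{\LAE}{\ensuremath{\mathbf{LAE}}}
\newcommand{\LAEm}{\ensuremath{\mathbf{LAE}^-}}
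\newcommand{\LAEw}{\ensuremath{\mathbf{LAE}_\omega}}
\newcommand{\LAEmw}{\ensuremath{\mathbf{LAE}^-_\omega}}
\newcommand{\Rule}[1]{\text{(#1)} \hspace{0.8em}}

\begin{document}

\title{Logic of approximate entailment in Euclidean spaces: \\
completeness for arbitrary theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\parindent0pt\parskip1ex
\noindent
The logic of approximate entailment deals with implications that hold up to a given distance. T.\ Vetterlein has shown that a calculus of six rules is complete for finite theories, first with respect to quasimetric spaces and then with respect to metric spaces.

We prove completeness for arbitrary theories and with respect to a single space, which can be the real line, any $\R^n$, or indeed any unbounded length space. One infinitary rule is added, and no finitary calculus would do. Our main tool is a representation of countable Boolean algebras with a distance function by subsets of the given space.

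For theories of $m$ implications, we obtain countermodels with at most $1 + m(m+1)/2$ points on the line; this bound is optimal even among all metric spaces. We also treat arbitrary theories in the case that distances have to be attained. In particular, if every implication has to be witnessed by points, the six original rules are complete for a normed space if and only if the space is not strictly convex.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A property $\alpha$ may fail to imply a property $\beta$ and still come close to doing so, in that every situation in which $\alpha$ holds resembles one in which $\beta$ holds. E.\ Ruspini \cite{Rus} made this idea precise by measuring the resemblance between possible worlds. In terms of distances, his proposal leads to statements
\[ \alpha \implc{d} \beta, \]
which say that every world fulfilling $\alpha$ has distance at most $d$ from the set of worlds fulfilling $\beta$.

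Logics of such statements are studied, e.g., in \cite{DPEGG,EGRV,VEG}. The axiomatisations in \cite{EGRV,VEG} use a finite language in which each world can be described by a formula. T.\ Vetterlein \cite{Vet1} dispensed with this device. By means of a graph-theoretic analysis of proofs, he showed that a calculus \LAE{} of six rules is complete for finite theories with respect to quasimetric spaces. Among the problems that he left open are the cases of symmetric distances, of infinite theories, and of subsets of $\R^n$ with the Euclidean metric. He solved the first of them in \cite{Vet2}, again for finite theories, by sharpening a representation theorem of Vitolo \cite{Vit}. To our knowledge, this is the strongest completeness result for \LAE{} so far. The present paper solves the other two problems.

A related line of research concerns modal logics of distance; see \cite{KSSWZ,WoZa}. There, distance operators can be nested and negated, and the geometry of the space becomes visible. For instance, the logics of $\R^n$ with the operator ``somewhere at distance less than $1$'' are pairwise distinct \cite{AGHSW}. We shall see that approximate entailment behaves differently: it cannot tell the real line from the class of all quasimetric spaces.

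One point needs attention before we can state our results. In \cite{Vet1}, the distance from a set is an infimum. Hence $\alpha \implc{0} \beta$ only says that one set is contained in the closure of another one, and in this generality the rule (R2) of \LAE{} is not sound. The soundness half of \cite[Thm.\ 5.9]{Vet1} thus needs a proviso. It does hold for min-spaces, a variant that is mentioned in \cite{Vet1} as well. We may respond in four ways: we may drop (R2); we may admit exactly those evaluations for which (R2) is sound, called separated below; we may require an actual point within distance $d$, called a witness; or we may restrict to min-spaces. We treat arbitrary theories in all four cases.

Our main result, Theorem \ref{thm:main}, covers the first two cases. We add the rule that infers $\alpha \implc{d} \beta$ from all $\alpha \implc{d+1/n} \beta$; an Archimedean rule of this kind is familiar from quantitative equational logic \cite{MPP}. The resulting calculi are sound and complete for all theories with respect to any single unbounded length space. The new rule is redundant whenever the degrees occurring in the theory are well-ordered, in particular for finite theories. In the finite case we moreover determine the exact worst-case size of a smallest metric countermodel, and we show that provability is coNP-complete. In the third case, \LAE{} itself is complete for all theories, and we characterise the normed spaces that suffice. In the fourth case, we describe entailment by means of derivations with rounded degrees. We do not rely on the earlier completeness theorems or on transformations of proofs.

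The paper is organised as follows. Section \ref{sec:logic} fixes the semantics and Section \ref{sec:calculi} the calculi. Section \ref{sec:algebras} contains the representation theorem, from which the completeness theorem is derived in Section \ref{sec:completeness}. Section \ref{sec:finite} is devoted to finite theories, and Section \ref{sec:attained} to witnesses and min-spaces. Section \ref{sec:conclusion} names some remaining questions.

\section{The Logic of Approximate Entailment}
\label{sec:logic}

We largely follow the notation of \cite{Vet1}. We put $\R^+ = [0,\infty)$, and for subsets of $[0,\infty]$ we agree that $\inf \emptyset = \infty$ and $\sup \emptyset = 0$.

\begin{definition}
A {\it quasimetric space} is a non-empty set $W$ together with a map $q \colon W \times W \to [0,\infty]$ such that $q(x,y) = 0$ exactly if $x = y$, and $q(x,z) \leq q(x,y) + q(y,z)$. It is a {\it metric space} if $q$ is symmetric and finite. For $x \in W$ and $A, B \subseteq W$, we put
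\[ q(x,B) = \inf_{y \in B} q(x,y), \qquad q(A,B) = \sup_{x \in A} q(x,B). \]
We call $W$ a {\it min-space} if the infimum is attained whenever $B \neq \emptyset$.
\end{definition}

The {\it Hausdorff quasidistance} $q(A,B)$ fulfils the triangle inequality \cite[Lemma 2.3]{Vet1}. In a metric space, it depends only on the closures of $A$ and $B$. Note furthermore that $W$ is a min-space if and only if, for each $x$, the set $\{ q(x,y) \colon y \in W \}$ is well-ordered.

{\it Boolean formulas} are built from countably infinitely many variables and $\bot, \top$ by means of $\land, \lor, \lnot$. An {\it implication} is an expression $\alpha \implc{d} \beta$, where $\alpha, \beta$ are Boolean formulas and $d \in \R^+$; we call $d$ its {\it degree}. A {\it theory} is any set of implications.

\begin{definition}
An {\it evaluation} in a quasimetric space $W$ is a map $v$ from the Boolean formulas to the power set of $W$ that interprets the connectives and constants by the set-theoretic operations. We say that
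\begin{itemize}
\item $v$ {\it satisfies} $\alpha \implc{d} \beta$ if $q(v(\alpha), v(\beta)) \leq d$;
\item $v$ {\it witnesses} $\alpha \implc{d} \beta$ if for each $x \in v(\alpha)$ there is a $y \in v(\beta)$ with $q(x,y) \leq d$;
\item $v$ is {\it separated} if $q(v(\alpha), v(\beta)) = 0$ always implies $v(\alpha) \subseteq v(\beta)$.
\end{itemize}
A {\it countermodel} for a theory $\cT$ and an implication $\Phi$ is an evaluation that satisfies all elements of $\cT$ but not $\Phi$. If there is none, we say that $\cT$ {\it entails} $\Phi$. Entailment with respect to a restricted class of spaces or evaluations is defined accordingly.
\end{definition}

Satisfaction and entailment are the notions of \cite{Vet1}. There, $v$ takes values in an algebra of sets closed under the formation of neighbourhoods; this makes no difference, because the power set is such an algebra. Witnessing is the truth condition used for finite spaces in \cite{VEG}. In a min-space, and in particular in a finite space, satisfying and witnessing coincide and every evaluation is separated.

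Our main result applies to the following spaces.

\begin{definition}
A metric space $(X,q)$ is {\it intrinsic} if, whenever $s, t > 0$ and $q(x,y) < s + t$, there is a $z \in X$ such that $q(x,z) < s$ and $q(z,y) < t$.
\end{definition}

All length spaces are intrinsic, in particular all normed spaces and all connected Riemannian manifolds. So are their dense subspaces, like $\Q^n$. An intrinsic space with at least two points has no isolated point: for $x \neq y$ and $0 < s < q(x,y)$, the choice $t = q(x,y) - s/2$ yields a $z \neq x$ with $q(x,z) < s$.

\section{The calculus \LAE{} and its variants}
\label{sec:calculi}

\begin{definition}
The calculus \LAE{} of \cite{Vet1} consists of the rules
\[ \Rule{R1} \alpha \implc{0} \beta \text{ \footnotesize if $\alpha \to \beta$ is a tautology}
\qquad
\Rule{R2} \frac{\alpha \implc{0} \beta}{\alpha \land \gamma \implc{0} \beta \land \gamma} \]
\[ \Rule{R3} \frac{\alpha \implc{c} \beta}{\alpha \implc{d} \beta} \text{ \footnotesize if $d \geq c$}
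\qquad
\Rule{R4} \frac{\alpha \implc{c} \bot}{\alpha \implc{0} \bot} \]
\[ \Rule{R5} \frac{\alpha \implc{c} \gamma \quad \beta \implc{c} \gamma}{\alpha \lor \beta \implc{c} \gamma}
\qquad
\Rule{R6} \frac{\alpha \implc{c} \beta \quad \beta \implc{d} \gamma}{\alpha \implc{c+d} \gamma}. \]
By \LAEm{} we denote \LAE{} without (R2). The calculi \LAEw{} and \LAEmw{} arise from \LAE{} and \LAEm, respectively, by adding the rule
\[ \Rule{R$\omega$} \frac{\alpha \implc{d + 1/n} \beta \quad \text{for all $n \geq 1$}}{\alpha \implc{d} \beta}. \]
A theory $\cT$ {\it proves} $\Phi$ in a calculus if $\Phi$ belongs to the smallest set that includes $\cT$ and is closed under the rules of the calculus.
\end{definition}

To see the difficulty with (R2), let $W = \R$ and $v(\phi) = \{0\}$. Then $v$ satisfies $\phi \implc{0} \lnot\phi$, but not $\phi \land \phi \implc{0} \lnot\phi \land \phi$. The precise situation is as follows.

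\begin{proposition} \label{prop:soundness}
Let $v$ be an evaluation in a quasimetric space.
\begin{enumerate}
\Nr{i} The set of implications satisfied by $v$ is closed under the rules of \LAEmw.
\Nr{ii} This set is closed under {\rm (R2)} if and only if $v$ is separated.
\Nr{iii} The set of implications witnessed by $v$ is closed under the rules of \LAE.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i) and (iii), (R6) follows from the triangle inequality, and the assumption of (R4) means $v(\alpha) = \emptyset$. If $v$ witnesses $\alpha \implc{0} \beta$, or if $v$ is separated and satisfies it, then $v(\alpha) \subseteq v(\beta)$; this gives (R2) in these cases. The remaining rules are immediate. Finally, assume closure under (R2) in (ii), and let $q(v(\alpha), v(\beta)) = 0$. Choosing $\gamma = \lnot\beta$, we get $q(v(\alpha) \setminus v(\beta), \emptyset) = 0$, that is, $v(\alpha) \subseteq v(\beta)$.
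\end{proof}

The next lemma extends \cite[Lemma 5.1]{Vet1}, which deals with finite theories. Its first assertion is a special case of a lemma of Neumann \cite{Neu}.

\begin{lemma} \label{lem:well-ordered}
Assume that the set $D$ of degrees occurring in $\cT$ is well-ordered. Then so is the set $S$ of finite sums of elements of $D$, including $0$. If $\cT$ proves $\alpha \implc{d} \beta$ in \LAE{} for some $d$, then there is a least such $d$, and it belongs to $S$. Consequently, $\cT$ proves the same implications in \LAE{} and in \LAEw. The same statements hold for \LAEm{} and \LAEmw.
\end{lemma}

\begin{proof}
The non-zero elements of $D$ are bounded away from $0$. Hence the terms of a strictly decreasing sequence in $S$ would be sums of $k$ elements of $D \cup \{0\}$, for a fixed $k$. Passing $k$ times to a subsequence, we could make each summand non-decreasing, a contradiction.

By induction over proofs, if $\alpha \implc{d} \beta$ is provable, then so is $\alpha \implc{s} \beta$ for some $s \in S$ with $s \leq d$. Indeed, the conclusions of (R1), (R2), (R4) have degree $0$; for (R3) we keep $s$; for (R5) we take the maximum, using (R3); and for (R6) we take the sum. As $S$ is well-ordered, the least degree exists and is in $S$. By (R3), the provable implications are then closed under (R$\omega$).
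\end{proof}

We now associate an algebra with a deductively closed set. Let $\cC$ be a set of implications that is closed under the rules of \LAEm. Assume that $\cC$ is {\it proper}, that is, does not contain all implications. By (R1), (R3), and (R6), this means that $\top \implc{0} \bot$ is not in $\cC$. Call $\alpha$ {\it null} if $\alpha \implc{0} \bot$ is in $\cC$. By (R1), (R5), and (R6), the null formulas form a proper ideal of the Boolean algebra of formulas modulo classical equivalence. We denote the quotient by $\cB_\cC$ and the class of $\alpha$ by $\cl{\alpha}$. Then $\cB_\cC$ is a countable Boolean algebra with $0 \neq 1$.

\begin{lemma} \label{lem:Lindenbaum}
Let $\cC$ be as above.
\begin{enumerate}
\Nr{i} If $\cl{\alpha} \leq \cl{\beta}$, then $\alpha \implc{0} \beta$ is in $\cC$. If $\cC$ is closed under {\rm (R2)}, the converse holds as well.
\Nr{ii} Whether $\alpha \implc{d} \beta$ is in $\cC$ depends only on $A = \cl{\alpha}$, $B = \cl{\beta}$, and $d$. If so, we say that $A \implc{d} B$ is in $\cC$.
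\Nr{iii} $A \vee A' \implc{d} B$ is in $\cC$ if and only if both $A \implc{d} B$ and $A' \implc{d} B$ are. Moreover, $A \implc{d} 0$ is in $\cC$ if and only if $A = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\alpha \land \lnot\beta$ is null, then $\cC$ contains $\alpha \land \lnot\beta \implc{0} \beta$ and $\alpha \land \beta \implc{0} \beta$, and hence $\alpha \implc{0} \beta$, by (R1), (R5), and (R6). For the converse, we apply (R2) with $\gamma = \lnot\beta$. Part (ii) follows from (i) and (R6), and part (iii) from (R1) and (R3)--(R6).
\end{proof}

\section{Hemimetric Boolean algebras}
\label{sec:algebras}

The following notion collects the evident properties of the Hausdorff quasidistance.

\begin{definition}
A {\it hemimetric Boolean algebra} is a Boolean algebra $\cB$ with $0 \neq 1$, together with a map $p \colon \cB \times \cB \to [0,\infty]$ such that, for all $A, B, C \in \cB$,
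\begin{enumerate}
\Nr{H1} $p(A,B) = 0$ if $A \leq B$;
\Nr{H2} $p(A \vee B, C) = \max \{ p(A,C), p(B,C) \}$;
\Nr{H3} $p(A,C) \leq p(A,B) + p(B,C)$;
\Nr{H4} $p(A,0) = \infty$ if $A \neq 0$.
\end{enumerate}
\end{definition}

This is a variant of the quasimetric Boolean algebras of \cite{Vet1}. The latter are represented in \cite[Thm.\ 4.3]{Vet1} by means of a quasimetric on the Stone space, under an additional splitting condition and an additional discreteness condition. We shall show that, in the countable case, the necessary conditions (H1)--(H4) are already sufficient, and that the space can be prescribed.

We need two lemmas. The first one provides, inside a given element, a point at which a given quantity is as large as possible.

\begin{lemma} \label{lem:ultrafilter}
Let $f$ be a map from a Boolean algebra $\cB$ to a chain such that $f(A \vee B) = \max \{ f(A), f(B) \}$ for all $A, B$. Then each $B \neq 0$ is contained in an ultrafilter $F$ such that $f(A) \geq f(B)$ for all $A \in F$.
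\end{lemma}

\begin{proof}
The map $f$ is order-preserving, and $\{ A \colon f(A) < f(B) \} \cup \{0\}$ is an ideal not containing $B$. Let $F$ be an ultrafilter that contains $B$ and is disjoint from this ideal.
\end{proof}

The second lemma is classical, cf.\ \cite{Ced}; we include the short argument.

\begin{lemma} \label{lem:dense}
Let $Y$ be a metric space without isolated points and let $I$ be a non-empty countable set. Then $Y$ has a partition into dense subsets $D_i$, $i \in I$.
\end{lemma}

\begin{proof}
Recursively, let $Y_n$ be a maximal subset of $Y \setminus (Y_1 \cup \ldots \cup Y_{n-1})$ whose points have mutual distances $\geq 1/n$. Each $Y_n$ is closed and discrete, hence nowhere dense. Thus $Y \setminus (Y_1 \cup \ldots \cup Y_{n-1})$ is dense and, by maximality, every point of $Y$ has distance $\leq 1/n$ from $Y_n$. We distribute the sets $Y_n$ among the $D_i$ such that each $D_i$ receives infinitely many of them, and we add the remaining points to any one $D_i$.
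\end{proof}

\begin{theorem} \label{thm:representation}
Let $(X,q)$ be an unbounded intrinsic metric space and let $(\cB,p)$ be a countable hemimetric Boolean algebra. Then there is an injective Boolean homomorphism $\iota$ from $\cB$ to the power set of $X$ such that
\[ q(\iota(A), \iota(B)) \;=\; p(A,B) \quad \text{for all } A, B \in \cB. \]
\end{theorem}

\begin{proof}
We will first realise $p$ by open sets $V_A$, disregarding the Boolean structure. Afterwards we will choose $\iota(A)$ as a dense subset of $V_A$.

Let $(A_k, E_k, c_k)$, $k \geq 1$, enumerate the triples such that $A_k, E_k \in \cB$, $\,c_k \in \Q$, and $0 < c_k < p(A_k, E_k)$. By (H1), $A_k \neq 0$. Fix $o \in X$. As $X$ is unbounded, we can recursively choose open balls $O_k$ of radius $c_k + 1$ that do not contain $o$ and such that points of different balls have distance at least $1$. Put
\[ h_k(x) \;=\; q(x, X \setminus O_k). \]
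The function $h_k$ is $1$-Lipschitz and vanishes outside $O_k$, and its supremum $H_k$ fulfils $c_k + 1 \leq H_k < \infty$. Hence we can choose $b_k > 0$ such that
\begin{equation} \label{fml:offset}
c_k \;<\; H_k - b_k \;<\; p(A_k, E_k).
\end{equation}
We define $V_0 = \emptyset$ and, for $A \neq 0$,
\[ V_A \;=\; \{ x \in X \colon h_k(x) < b_k + p(A, E_k) \text{ for all } k \}. \]
The $k$-th condition holds automatically outside $O_k$, and an open ball of radius $1/2$ meets at most one $O_k$. Hence $V_A$ is open and, if $A \neq 0$, contains $o$. By (\ref{fml:offset}), we have $O_k \subseteq V_{A_k}$.

(a) $q(V_A, V_B) = p(A,B)$ for all $A, B \in \cB$.

If $A = 0$, both sides are $0$; if $A \neq 0 = B$, both sides are $\infty$. Let $A, B \neq 0$.

To see ``$\leq$'', let $p(A,B) < s < \infty$ and $x \in V_A \setminus V_B$. Then there is a $k$ such that $h_k(x) \geq t$, where $t = b_k + p(B, E_k) > 0$. By (H3),
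\[ h_k(x) \;<\; b_k + p(A, E_k) \;\leq\; p(A,B) + t \;<\; s + t. \]
Put $s' = \min \{ s, h_k(x) \}$. Then $s' > 0$ and $h_k(x) < s' + t$, so that $q(x,y) < s' + t$ for some $y \notin O_k$. As $X$ is intrinsic, there is a $z$ with $q(x,z) < s'$ and $q(z,y) < t$. From $q(x,z) < h_k(x)$ we get $z \in O_k$, and from $q(z,y) < t$ we get $h_k(z) < t$. Hence $z \in V_B$ and $q(x, V_B) < s$.

To see ``$\geq$'', let $c$ be a rational with $0 < c < p(A,B)$. Then $(A,B,c) = (A_k, E_k, c_k)$ for some $k$. By (\ref{fml:offset}), there is an $x$ with $h_k(x) > b_k + c$, and $x \in O_k \subseteq V_A$. Any $y \in V_B$ fulfils $h_k(y) < b_k + p(B,B) = b_k$. Thus $q(x,y) \geq h_k(x) - h_k(y) > c$. It follows $q(V_A, V_B) \geq c$, and (a) is shown.

(b) There is a Boolean homomorphism $\iota$ such that, for each $A$, $\,\iota(A)$ is a dense subset of $V_A$.

By Lemma \ref{lem:dense}, we partition $X$ into dense sets $D_B$, $B \in \cB \setminus \{0\}$. Let $x \in D_B$. If $x \in V_B$, we put $\lambda(x) = B$. Otherwise, $x$ lies in some $O_k$ and we put $\lambda(x) = A_k$. In both cases, $\lambda(x) \neq 0$ and $x \in V_{\lambda(x)}$.

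For each $x$, we choose an ultrafilter $F_x$ containing $\lambda(x)$. If $x \in O_k$, we require in addition that $p(A, E_k) \geq p(\lambda(x), E_k)$ for all $A \in F_x$; this is possible by (H2) and Lemma \ref{lem:ultrafilter}. Then $A \in F_x$ implies $x \in V_A$. Consequently, the Boolean homomorphism $\iota(A) = \{ x \in X \colon A \in F_x \}$ fulfils
\[ D_A \cap V_A \;\subseteq\; \iota(A) \;\subseteq\; V_A \]
for $A \neq 0$. As $V_A$ is open, (b) follows.

By (b), $\iota(A) \neq \emptyset$ for $A \neq 0$, so $\iota$ is injective. Moreover, $\iota(A)$ and $V_A$ have the same closure, so the asserted equation follows from (a).
\end{proof}

\section{A completeness theorem for arbitrary theories}
\label{sec:completeness}

Let $\cC$ be a proper set of implications closed under the rules of \LAEmw. For $A, B \in \cB_\cC$, we put
\[ p_\cC(A,B) \;=\; \inf \{ d \in \R^+ \colon A \implc{d} B \text{ is in } \cC \}. \]
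Then $(\cB_\cC, p_\cC)$ is a countable hemimetric Boolean algebra: (H1), (H2), and (H4) hold by Lemma \ref{lem:Lindenbaum} and (R3), and (H3) holds by (R6). By (R3) and (R$\omega$), we furthermore have
\begin{equation} \label{fml:p}
A \implc{d} B \text{ is in } \cC \quad\text{if and only if}\quad p_\cC(A,B) \leq d.
\end{equation}
We are ready to prove the main result.

\begin{theorem} \label{thm:main}
Let $X$ be an unbounded intrinsic metric space, for instance, $\R^n$ with the Euclidean metric, where $n \geq 1$. Let $\cT$ be any theory and $\Phi$ an implication.
\begin{enumerate}
\Nr{i} $\cT$ proves $\Phi$ in \LAEmw{} if and only if $\cT$ entails $\Phi$, if and only if $\cT$ entails $\Phi$ with respect to the evaluations in $X$.
\Nr{ii} $\cT$ proves $\Phi$ in \LAEw{} if and only if $\cT$ entails $\Phi$ with respect to all separated evaluations, if and only if $\cT$ entails $\Phi$ with respect to the separated evaluations in $X$.
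\end{enumerate}
In either case, unless $\cT$ proves all implications, there is a single evaluation in $X$ of the respective kind that satisfies exactly the implications proved by $\cT$. If the set of degrees occurring in $\cT$ is well-ordered, the rule {\rm (R$\omega$)} can be omitted.
\end{theorem}

\begin{proof}
Provability implies entailment by Proposition \ref{prop:soundness}, and entailment is preserved when we restrict to $X$.

Let $\cC$ be the set of implications that $\cT$ proves in the respective calculus. If $\cC$ is not proper, nothing remains to be shown. Otherwise, let $\iota$ represent $(\cB_\cC, p_\cC)$ in $X$ according to Theorem \ref{thm:representation}, and put $v(\alpha) = \iota(\cl{\alpha})$. By (\ref{fml:p}), the evaluation $v$ satisfies exactly the elements of $\cC$. Hence it is a countermodel for $\cT$ and every unprovable $\Phi$. In case (ii), $v$ is separated, because $p_\cC(A,B) = 0$ implies $A \leq B$ by (\ref{fml:p}) and Lemma \ref{lem:Lindenbaum}(i).

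The last assertion holds by Lemma \ref{lem:well-ordered}.
\end{proof}

Neither unboundedness nor well-orderedness can be dispensed with. In a space of finite diameter $M$, the implication $\phi \implc{M+1} \psi$ entails $\phi \implc{M} \psi$, which it does not do in general. Moreover, let $d_1 > d_2 > \ldots$ be any strictly decreasing sequence of degrees and let $d$ be its limit. Then $\{ \phi \implc{d_n} \psi \colon n \geq 1 \}$ entails $\phi \implc{d} \psi$, but for each finite subtheory there is a countermodel with two points. Thus no sound calculus with finite proofs is complete for all theories whose degrees lie in a given set that is not well-ordered.

\section{Finite theories and small countermodels}
\label{sec:finite}

The sets provided by Theorem \ref{thm:representation} are in general densely interwoven. For finite theories, we can get by with very simple sets.

\begin{theorem} \label{thm:finite}
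Let $\cT$ consist of $m$ implications and assume that $\cT$ does not prove $\Phi$ in \LAE.
\begin{enumerate}
\Nr{i} There is a countermodel in a subspace of $\Q$ with at most $1 + m(m+1)/2$ points.
\Nr{ii} For each $n \geq 1$, there is a separated countermodel in $\R^n$ such that, for some $\delta > 0$, each formula is interpreted by a union of cubes $\delta z + [0,\delta)^n$, $\,z \in {\mathbb Z}^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi$ be $\zeta \implc{r} \eta$ and let $\cC$ be the set of implications that $\cT$ proves in \LAE. By Lemma \ref{lem:well-ordered}, $\cC$ is closed under (R$\omega$). Put $p = p_\cC$, $\,Z = \cl{\zeta}$, and $E = \cl{\eta}$. By (\ref{fml:p}), $p(Z,E) > r$; in particular, $Z \neq 0$. Choose reals $r'$ and $0 < \theta < 1$ such that $r < \theta r' < r' \leq p(Z,E)$, and define
\[ t(A) \;=\; \max \{ 0, \, r' - p(A,E) \}. \]
Then $t(Z) = 0$, $\,t(E) = r'$, and by (H3), $t(B) \leq t(A) + p(A,B)$. By Lemma \ref{lem:ultrafilter}, each $B \neq 0$ lies in an ultrafilter $F_B$ such that $t(A) \leq t(B)$ for all $A \in F_B$.

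We specify evaluations by labelling real numbers with non-zero elements of $\cB_\cC$. At a point labelled $B$, exactly those formulas are to hold whose class is in $F_B$. We will label $0$ with $Z$, and we will use a label $B$ only at points $x$ with $|x| \geq \theta\, t(B)$. Consequently,
\begin{equation} \label{fml:far}
|x| \geq \theta\, t(\cl{\alpha}) \quad \text{whenever $\alpha$ holds at $x$.}
\end{equation}
In particular, $\eta$ holds only at points with $|x| \geq \theta r' > r$, so $\Phi$ will not be satisfied.

If an element $\alpha \implc{d} \beta$ of $\cT$ has degree $0$, or if $\beta$ is null, then $\cl{\alpha} \leq \cl{\beta}$ by Lemma \ref{lem:Lindenbaum}, and it is satisfied under any labelling. Let $\alpha_k \implc{d_k} \beta_k$, $\,1 \leq k \leq l$, be the remaining elements. If $l = 0$, we use the label $Z$ only, on $\{0\}$ or on the whole space, respectively. Let $l \geq 1$. Put $B_k = \cl{\beta_k}$ and $t_k = t(B_k)$, the numbering being such that $t_1 \leq \ldots \leq t_l$. Put $\epsilon = (1-\theta) \min_k d_k > 0$. Note that
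\begin{equation} \label{fml:step}
t_i \;\leq\; t(\cl{\alpha_i}) + d_i \quad\text{and}\quad \theta d_i + \epsilon \;\leq\; d_i.
\end{equation}

(i) Our space consists of $0$ and pairwise distinct rationals $x_{jk} \in (\theta t_j, \theta t_j + \epsilon)$, where $1 \leq k \leq j \leq l$. We label $x_{jk}$ with $B_k$. Let $\alpha_i$ hold at $x$. If $x = 0$, then $t_i \leq d_i$ by (\ref{fml:step}) and hence $|x_{ii} - x| \leq d_i$. Let $x = x_{jk}$. If $i \leq j$, then $|x_{ji} - x| \leq \epsilon \leq d_i$. If $i > j$, then $t(\cl{\alpha_i}) \leq t_k \leq t_j$ implies $t_j \leq t_i \leq t_j + d_i$, and hence $|x_{ii} - x| \leq \theta d_i + \epsilon \leq d_i$. In each case, there is a point labelled $B_i$ within distance $d_i$ of $x$.

(ii) Let first $n = 1$. Put $\delta = \epsilon/(l+2)$ and $I_j = [j\delta, (j+1)\delta)$ for $j \in \mathbb Z$. We label the points of $I_j$ with $B_k$ if $j \neq 0$, $\,j \equiv k \pmod l$, and $|y| \geq \theta t_k$ for all $y \in I_j$. All other points are labelled $Z$. Let $\alpha_i$ hold at $x$. Consider the interval $J = (x + \theta d_i, x + d_i)$ if $x \geq 0$, and $J = (x - d_i, x - \theta d_i)$ if $x < 0$. By (\ref{fml:far}) and (\ref{fml:step}), each $y \in J$ fulfils $|y| > |x| + \theta d_i \geq \theta t_i$; in particular, $0 \notin J$. As its length is at least $\epsilon$, $J$ includes $l$ consecutive intervals $I_j$, and one of them is labelled $B_i$. Hence $\cT$ is satisfied.

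For $n > 1$, we label each point according to its first coordinate. The evaluation is separated because the centre of a cube has a positive distance from the union of all other cubes.
\end{proof}

The bound in part (i) cannot be improved, even if we admit all metric spaces.

\begin{proposition} \label{prop:lower-bound}
For each $m \geq 1$, there are a theory $\cT$ of $m$ implications and an implication $\Phi$ such that $\cT$ does not prove $\Phi$ in \LAE{} and every metric space carrying a countermodel has at least $1 + m(m+1)/2$ points.
\end{proposition}

\begin{proof}
Let $\beta_0, \ldots, \beta_m$ be satisfiable, mutually exclusive Boolean formulas. Put $s_0 = 0$ and $s_k = 3 + 3^2 + \ldots + 3^k$. Let
\[ \cT \;=\; \{ \beta_{k-1} \lor \beta_k \lor \ldots \lor \beta_m \implc{3^k} \beta_k \colon 1 \leq k \leq m \} \]
and let $\Phi$ be $\beta_0 \implc{s_m - 1} \beta_m$. On $\{0, \ldots, m\}$, put $q(i,j) = s_j - s_i$ if $i \leq j$, and $q(i,j) = 1$ otherwise. This is a quasimetric, and an evaluation with $v(\beta_j) = \{j\}$ is a separated countermodel. Hence $\Phi$ is not provable.

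Let now $v$ be a countermodel in a finite metric space. Choose $x_0 \in v(\beta_0)$ with $q(x_0, v(\beta_m)) > s_m - 1$, and choose successively $x_k \in v(\beta_k)$ with $q(x_{k-1}, x_k) \leq 3^k$. For $i < j$, we have $s_m - 1 < q(x_0, x_m) \leq s_i + q(x_i, x_j) + s_m - s_j$, and thus $q(x_i, x_j) > 3^j - 1$. For $1 \leq k \leq j \leq m$, choose $y_{jk} \in v(\beta_k)$ with $q(x_j, y_{jk}) \leq 3^k$. If $k \leq i < j$ and $y_{ik} = y_{jk}$, then $q(x_i, x_j) \leq 2 \cdot 3^k \leq 3^j - 1$, a contradiction. As the sets $v(\beta_k)$ are disjoint, $x_0$ and the $y_{jk}$ are pairwise distinct.
\end{proof}

\begin{corollary}
For finite theories and rational degrees written in binary, provability in \LAE{} is coNP-complete.
\end{corollary}

\begin{proof}
The empty theory proves $\top \implc{0} \alpha$ if and only if $\alpha$ is a tautology; this shows hardness. Let $N$ be the product of the denominators of the degrees in $\cT$ and $\Phi$. By Lemma \ref{lem:well-ordered}, the finite values of $p$ in the proof of Theorem \ref{thm:finite} are multiples of $1/N$. Hence we can take $r' = r + 1/N$ and $\theta = (r + r')/(2r')$, so that the $t_j$ are multiples of $1/N$ in $[0,r']$. We can furthermore choose $x_{jk}$ among the numbers $\theta t_j + i \epsilon/(m^2+1)$, $\,1 \leq i \leq m^2$. Thus, if $\Phi$ is unprovable, there is a countermodel whose points, together with the truth values of the occurring variables, have a description of polynomial size. It can be verified in polynomial time, and it certifies unprovability by Proposition \ref{prop:soundness}.
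\end{proof}

\section{Witnesses and min-spaces}
\label{sec:attained}

We return to arbitrary theories and consider the two settings in which distances have to be attained. In case of witnessing, no infinitary rule is needed, but the shape of the unit ball matters. Recall that a real normed space is {\it strictly convex} if its unit sphere includes no non-degenerate line segment. Equivalently, $\|a\|, \|b\| \leq 1$ and $\|a + b\| = 2$ imply $a = b$. Euclidean spaces are strictly convex, whereas $\R^2$ with the maximum norm is not.

\begin{theorem} \label{thm:witness}
For a real normed space $X$, the following are equivalent:
\begin{enumerate}
\Nr{a} For every theory $\cT$ and implication $\Phi$, $\,\cT$ proves $\Phi$ in \LAE{} if and only if each evaluation in $X$ that witnesses all elements of $\cT$ witnesses $\Phi$.
\Nr{b} $X$ is not strictly convex.
\end{enumerate}
In particular, with regard to witnessing in metric or in quasimetric spaces, \LAE{} is sound and complete for all theories.
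\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b). Let $\zeta, \beta, \gamma, \phi, \eta$ be distinct variables, let $\Phi$ be $\zeta \implc{3} \eta$, and let
\[ \cT \;=\; \{ \zeta \implc{1} \beta, \;\; \beta \implc{1} \gamma \land \phi, \;\; \beta \implc{1} \gamma \land \lnot\phi \} \cup \{ \gamma \implc{1 + 1/n} \eta \colon n \geq 1 \}. \]
In $\R^2$ with the maximum norm, put $v(\zeta) = \{(0,0)\}$, $\,v(\beta) = \{(1,0)\}$, $\,v(\gamma) = \{(2,0), (2,1)\}$, $\,v(\phi) = \{(2,0)\}$, and $v(\eta) = \{ (s,0) \colon s > 3 \}$. Then $v$ witnesses $\cT$ but not $\Phi$, so $\Phi$ is not provable.

Assume that $X$ is strictly convex and that an evaluation $v$ in $X$ witnesses $\cT$. For $x \in v(\zeta)$, there is a $y$ with $\|y - x\| \leq 1$ and there are distinct $z_1, z_2 \in v(\gamma)$ with $\|z_i - y\| \leq 1$. Since $\|z_i - x\| = 2$ implies $z_i = 2y - x$, we have $\|z_i - x\| < 2$ for at least one $i$. Choosing $n$ large, we find a point of $v(\eta)$ within distance $3$ of $x$. Thus $v$ witnesses $\Phi$, and (a) fails.

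(b) $\Rightarrow$ (a). Soundness holds by Proposition \ref{prop:soundness}. Let $\cC$ be the set of implications that $\cT$ proves in \LAE{} and assume that $\zeta \implc{r} \eta$ is not in $\cC$. Put $Z = \cl{\zeta}$ and $E = \cl{\eta}$; then $Z \neq 0$. For $A \in \cB_\cC$, let
\[ V_A \;=\; \{ x \in X \colon \|x\| > r, \text{ or } A \implc{r - \|x\|} E \text{ is not in } \cC \}. \]
We have $V_Z = X$ and $V_E = \{ x \colon \|x\| > r \}$. By (R6) and (R3),
\begin{equation} \label{fml:outwards}
\text{if $A \implc{d} B$ is in $\cC$, $\;x \in V_A$, and $\|y\| \geq \|x\| + d$, then $y \in V_B$.}
\end{equation}
The case $A = B$, $\,d = 0$ shows that the sets $V_A$ form a chain under inclusion. Moreover, $V_{A \vee B} = V_A \cup V_B$ by Lemma \ref{lem:Lindenbaum}(iii). By Lemma \ref{lem:ultrafilter}, each $B \neq 0$ thus lies in an ultrafilter $F_B$ such that $V_B \subseteq V_A$ for all $A \in F_B$.

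Let $L$ be a non-degenerate closed segment in the unit sphere, and let $K$ be the closed cone $\{ s e \colon s \geq 0, \; e \in L \}$. By Lemma \ref{lem:dense}, we partition both $L$ and the open set $X \setminus K$ into dense parts indexed by $\cB_\cC \setminus \{0\}$. Let $D_B$ consist of the $B$-th part of $X \setminus K$ and of the positive multiples of the points of the $B$-th part of $L$. The sets $D_B$ are dense in $X$ and partition $X \setminus \{0\}$.

Let $V'_A$ be the union of $V_A \cap K$ and the interior of $V_A$. We put $\lambda(x) = B$ if $x \in D_B \cap V'_B$, and $\lambda(x) = Z$ if there is no such $B$. Then always $x \in V'_{\lambda(x)}$. Consequently, the evaluation $v(\alpha) = \{ x \colon \cl{\alpha} \in F_{\lambda(x)} \}$ fulfils $v(\alpha) \subseteq V'_{\cl{\alpha}}$. As $0 \in v(\zeta)$ and $v(\eta) \subseteq V_E$, it does not witness $\zeta \implc{r} \eta$.

Let $\alpha \implc{d} \beta$ be in $\cT$ and $x \in v(\alpha)$. Put $A = \cl{\alpha}$ and $B = \cl{\beta}$. Then $A \neq 0$ and hence $B \neq 0$. If $d = 0$, then $A \leq B$ and $x \in v(\beta)$. Let $d > 0$. It suffices to find a $y \in D_B \cap V'_B$ with $\|y - x\| \leq d$.

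{\it Case 1:} $x \in K$, say $x = s e$ with $e \in L$. When $e'$ ranges over $L$, the point $(s e + d e')/(s + d)$ ranges over a non-degenerate subsegment of $L$. Hence we can choose $e'$ such that $y = x + d e'$ lies in $D_B \cap K$. We have $\|y - x\| = d$ and $\|y\| = \|x\| + d$, so $y \in V_B \cap K$ by (\ref{fml:outwards}).

{\it Case 2:} $x \notin K$. Then $x \neq 0$ is an interior point of $V_A$, and there is an $x' \in V_A$ with $\|x'\| < \|x\|$. The open set $\{ y \colon \|y - x\| < d, \; \|y\| > \|x'\| + d \}$ contains $x + d' x/\|x\|$ for all $d' < d$ sufficiently close to $d$. Hence it meets $D_B$, and by (\ref{fml:outwards}) it lies in the interior of $V_B$.
\end{proof}

We finally turn to min-spaces. Here, \LAEw{} is sound but not complete. For instance, the theory $\{ \top \implc{1/n} \phi_n, \; \top \implc{1/n} \lnot\phi_n \colon n \geq 1 \}$ is satisfied by the separated evaluation in $\R$ given by $v(\phi_n) = \{ x \colon \lfloor 2^n x \rfloor \text{ is even} \}$. But it is satisfied in no min-space, because each point of a min-space has a positive distance from the set of all other points.

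We take this effect into account by a rule that depends on the theory $\cT$. For $n \geq 1$, let $\Gamma_n$ be the set of Boolean formulas $\lnot\alpha \lor \beta$ such that $\cT$ contains $\alpha \implc{d} \beta$ for some $d < 1/n$. Note that $\Gamma_1 \supseteq \Gamma_2 \supseteq \ldots$. The rule is
\[ \Rule{R$\cT$} \frac{\alpha \land \chi_n \implc{d} \beta \quad \text{for all $n \geq 1$}}{\alpha \implc{d} \beta}, \]
where each $\chi_n$ is a finite, possibly empty, conjunction of elements of $\Gamma_n$. For $N \geq 1$, let furthermore $\cT_N$ arise from $\cT$ by rounding each degree $d$ down to $\lfloor N d \rfloor / N$. Let $\cC_N$ be the closure of $\cT_N$ under (R$\cT$) and the rules of \LAEm.

\begin{theorem} \label{thm:min}
For any theory $\cT$ and implication $\Phi$, the following are equivalent:
\begin{enumerate}
\Nr{a} $\cT$ entails $\Phi$ with respect to min-spaces.
\Nr{b} $\cT$ entails $\Phi$ with respect to metric min-spaces.
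\Nr{c} $\Phi \in \cC_N$ for every $N \geq 1$.
\end{enumerate}
If the set of degrees occurring in $\cT$ is well-ordered, these conditions hold if and only if $\cT$ proves $\Phi$ in \LAE.
\end{theorem}

\begin{proof}
Let $\Phi$ be $\zeta \implc{r} \eta$. Clearly, (a) implies (b).

(b) $\Rightarrow$ (c). Assume $\Phi \notin \cC_N$. We work in $\cB_{\cC_N}$ and put $Z = \cl{\zeta}$ and $E = \cl{\eta}$. For an integer $j \geq 0$, let
\[ J_j = \{ A \colon A \implc{r - j/N} E \text{ is in } \cC_N \} \;\text{ if } j \leq N r, \qquad J_j = \{0\} \;\text{ otherwise.} \]
By Lemma \ref{lem:Lindenbaum} and (R3), $J_0 \supseteq J_1 \supseteq \ldots$ are ideals. For $A \neq 0$, let $t(A)$ be the least $j$ such that $A \notin J_j$, and put $t(0) = \infty$. Then $t(Z) = 0$ and $t(E) > N r$. If $A \implc{i/N} B$ is in $\cC_N$ for an integer $i \geq 0$, then $B \in J_{j+i}$ implies $A \in J_j$, by (R6) or (R4); hence $t(B) \leq t(A) + i$.

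Let $B \neq 0$. The ideal $J_{t(B)}$ does not contain $B$, and it is of the form $\{ A \colon A \implc{d} C \text{ is in } \cC_N \}$ for some $d$ and $C$. By (R$\cT$), there is consequently an $n(B) \geq 1$ such that $B \wedge \cl{\chi} \notin J_{t(B)}$ for every finite conjunction $\chi$ of elements of $\Gamma_{n(B)}$. Thus there is an ultrafilter $F_B$ that contains $B$ and the classes of all elements of $\Gamma_{n(B)}$, and that is disjoint from $J_{t(B)}$. The latter means that $t(A) \leq t(B)$ for all $A \in F_B$.

Let $W$ be the set of triples $(B,j,n)$, where $B \neq 0$ and $j \geq t(B)$, $\,n \geq n(B)$ are integers. For distinct triples, put
\[ q((B,j,n), (B',j',n')) \;=\; \max \{ |j - j'|/N, \; 1/n, \; 1/n' \}. \]
This is a metric, being the maximum of a pseudometric and an ultrametric. Each distance from $(B,j,n)$ is a multiple of $1/N$ or one of $1, 1/2, \ldots, 1/n$, so $W$ is a min-space. Put $v(\alpha) = \{ (B,j,n) \in W \colon \cl{\alpha} \in F_B \}$. Then $(B,j,n) \in v(\alpha)$ implies $j \geq t(\cl{\alpha})$. In particular, the point $(Z, 0, n(Z))$ of $v(\zeta)$ has distance at least $t(E)/N > r$ from $v(\eta)$.

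Let $\alpha \implc{d} \beta$ be in $\cT$ and $x = (B,j,n) \in v(\alpha)$. If $d < 1/n$, then $\lnot\alpha \lor \beta \in \Gamma_{n(B)}$ and hence $x \in v(\beta)$. Otherwise, put $i = \lfloor N d \rfloor$ and $C = \cl{\beta}$. Then $t(C) \leq j + i$, and $(C, \, j + i, \, \max \{ n, n(C) \})$ is a point of $v(\beta)$ within distance $d$ of $x$. Thus $v$ is a countermodel.

(c) $\Rightarrow$ (a). Let $v$ be a countermodel in a min-space $W$. Choose $o \in v(\zeta)$ and a real $r'$ such that $r < r' \leq q(o, v(\eta))$. The set $\{ q(o,x) \colon x \in W \} \cap [0,r']$ is well-ordered. Hence its closure is well-ordered too, and thus countable. The complement of this closure in $(0,r')$ is therefore a disjoint union of open intervals of total length $r'$. We choose finitely many of them, $(a_i, b_i)$, and an $N$ such that the numbers $l_i = \lfloor N (b_i - a_i) \rfloor / N$ have a sum greater than $r$. For $x \in W$, put
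\[ g(x) \;=\; \sum_{i \colon b_i \leq q(o,x)} l_i. \]
Then $g(o) = 0$, and $g(x) > r$ for $x \in v(\eta)$. An interval that is counted for $y$ but not for $x$ does not contain $q(o,x)$ and hence lies between $q(o,x)$ and $q(o,y)$. By the triangle inequality, $g(y) - g(x) \leq q(x,y)$.

Let $g(\alpha)$ be the minimum of $g$ on $v(\alpha)$, or $\infty$ if $v(\alpha) = \emptyset$. Let $\mathcal G$ be the set of all $\alpha \implc{d} \beta$ such that $g(\beta) \leq g(\alpha) + d$. As $v$ witnesses $\cT$ and the values of $g$ on $W$ are multiples of $1/N$, we have $\cT_N \subseteq \mathcal G$. From $g(\alpha \lor \beta) = \min \{ g(\alpha), g(\beta) \}$ and $g(\bot) = \infty$, we see that $\mathcal G$ is closed under the rules of \LAEm.

$\mathcal G$ is also closed under (R$\cT$). Indeed, we may assume that $v(\alpha) \neq \emptyset$ and choose $x \in v(\alpha)$ with $g(x) = g(\alpha)$. There is an $n$ such that $q(x,y) \geq 1/n$ for all $y \neq x$. Since $v$ witnesses $\cT$, all elements of $\Gamma_n$ hold at $x$, and thus $g(\alpha \land \chi_n) = g(\alpha)$. We conclude $\cC_N \subseteq \mathcal G$. But $g(\zeta) = 0$ and $g(\eta) > r$, so $\Phi \notin \cC_N$.

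For the last assertion, provability implies (a) by Proposition \ref{prop:soundness}. Conversely, let $\Phi$ be unprovable. By Theorem \ref{thm:witness}, there are an evaluation $v$ in a normed space that witnesses $\cT$ and an $o \in v(\zeta)$ such that $\|y - o\| > r$ for all $y \in v(\eta)$. We join distinct points $x, y$ by an edge of length $d$ whenever $d$ is a degree occurring in $\cT$ and $\|x - y\| \leq d$. Let $W$ be the connected component of $o$ in this graph. The lengths of paths lie in the well-ordered set $S$ of Lemma \ref{lem:well-ordered}. Hence shortest paths exist, and their lengths define a metric $q$ on $W$ such that $q(x,y) \geq \|x - y\|$ and $W$ is a min-space. The restriction of $v$ to $W$ witnesses $\cT$ but not $\Phi$, so (b) fails.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have seen that the completeness of the calculus of approximate entailment depends neither on the finiteness of the theory nor on the freedom to construct a space for the purpose. Once the Archimedean rule is added, and once the rule (R2) is matched with the appropriate class of evaluations, the real line provides all countermodels that are needed. For finite theories, the original six rules are the logic of the finite subsets of the line, and likewise the logic of the unions of grid cells in $\R^n$.

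Two questions about infinite theories are not answered here. First, Theorem \ref{thm:witness} shows that witnessing in a strictly convex space validates inferences beyond \LAE; we do not know a natural calculus for them. Second, the sets in Theorem \ref{thm:main} are in general far from being regions in the geometric sense. It would be interesting to axiomatise entailment from infinite theories when formulas are interpreted in the Boolean algebra of regular closed subsets of $\R^n$.

\end{document}
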